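\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cores}{\mathrm{cores}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cK}{\mathcal K}
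\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Bloch--Kato Selmer groups of weight zero for a positive proportion of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{headings}
\markright{BLOCH--KATO SELMER GROUPS OF WEIGHT ZERO}

\begin{abstract}
Let $E/\Q$ be a semistable elliptic curve with a rational point of order $2$, and let $g\geq 4$. We prove that, for a positive proportion of all genus $g$ hyperelliptic curves $X/\Q$ with a rational Weierstrass point, the $2$-adic Bloch--Kato Selmer group attached to $\CH^2(X\times E,1)$ has the conjectured dimension, namely $g$. We obtain this from the vanishing of the dual Selmer group, which has weight zero. The proof compares that group with the classical $2$-Selmer groups of three quadratic twists of $\Jac(X)$, and does not use automorphy.
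\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the following part of the conjectures of Bloch and Kato \cite{BK}.
\begin{conjecture}\label{conj:BK}
If $Z/\Q$ is smooth and projective and $j\geq 2i$, then
\[
H^1_f(\Q,H^j_{\et}(Z_{\overline{\Q}},\Q_p(i)))=0 .
\]
\end{conjecture}
The case $(j,i)=(2,1)$, in which the representation has weight zero, is of particular interest. By duality it determines the dimension of the Selmer group which receives the higher Chow group $\CH^2(Z,1)$. When $Z$ is a Jacobian, this is the unknown dimension in the second step of the Chabauty--Coleman--Kim method.

Dogra \cite{dogra1,dogra2} bounds these groups for hyperelliptic Jacobians by $2$-descent, one curve at a time. In \cite[\S 1.2]{dogra2} he asks how far descent can go towards proving the Bloch--Kato conjectures for a positive proportion of the motives in a family, and suggests the Tate twists of $H^1$ of a hyperelliptic curve as a first case. We give such a result in weight zero, for the family of all hyperelliptic curves with a rational Weierstrass point, ordered by height.

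\begin{theorem}\label{thm:main}
Let $E/\Q$ be a semistable elliptic curve with a rational point of order $2$, and let $g\geq 4$. For a positive proportion of the genus $g$ hyperelliptic curves $X/\Q$ with a rational Weierstrass point, the surface $Z=X\times E$ has the following properties.
\begin{enumerate}
\item $H^1_f(\Q,H^2_{\et}(Z_{\overline{\Q}},\Q_2(i)))=0$ for all $i\leq 1$.
\item $H^1_f(\Q,H^2_{\et}(Z_{\overline{\Q}},\Q_2(2)))$ has dimension $g$, and localisation at $2$ is injective on it.
\end{enumerate}
\end{theorem}

The proof uses little about $E$, and we work with the following class of representations.
\begin{definition}\label{defn:eis}
Let $K$ be a finite extension of $\Q_2$. An irreducible, finitely ramified, two-dimensional representation $W$ of $G_{\Q}$ over $K$ is \emph{ordinary Eisenstein} if
\begin{enumerate}
\item the semisimplification of its reduction is trivial;
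\item inertia at every odd prime acts unipotently;
\item there is a $G_{\Q_2}$-stable unramified line $W^+\subset W$ such that $W/W^+$ is an unramified twist of $K(-k)$ for some $k\geq 1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:general}
Let $W$ be ordinary Eisenstein and let $g\geq 4$. There is an explicit set $\cA$ of positive density in the family of genus $g$ hyperelliptic curves with a rational Weierstrass point, such that the following hold for a proportion at least $\frac12-\frac{6}{2^g}$ of the curves $X$ in $\cA$. Put $V=V_2\Jac(X)$.
\begin{enumerate}
\item $H^1_f(\Q,V\otimes W(j))=0$ for all $j\leq 0$.
\item Localisation at $2$ is injective on $H^1_f(\Q,V\otimes W(j))$ for all $j\in\Z$.
\end{enumerate}
\end{theorem}

These theorems fall short of what the Chabauty--Coleman--Kim method needs, which is Conjecture \ref{conj:BK} for $H^2$ of $\Jac(X)$ itself. We do not prove that case, and we obtain no new result about rational points. The obstacle is described in section \ref{subsec:future}.

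\subsection{Relation to earlier work}
Most vanishing theorems in weight zero come from automorphic forms. This is true of Flach's theorem on the symmetric square of an elliptic curve \cite{flach}, and of the recent theorem of A'Campo, Hevesi, Thorne and Whitmore on adjoint Selmer groups in regular weight \cite{AHTW}. The motive $h^1(X)\otimes h^1(E)$ has Hodge numbers $(g,2g,g)$, and for a general $X$ of genus at least $4$ it is not known to be automorphic. Smith \cite{smith} determines the distribution of $\ell^\infty$-Selmer groups in many families of twists of a fixed Galois module. In the setting of the Chabauty--Coleman--Kim method, Berry \cite{berry} gives a criterion for finiteness in depth three, and Zehavi \cite{zehavi} proves Kim's dimension inequality by noncommutative Iwasawa theory. As far as we know, Theorem \ref{thm:main} does not follow from any of these.

Our statistical input is the equidistribution theorem of Bhargava and Gross \cite{BG}. Poonen and Stoll \cite{PS} use it, as we do, to show that $2$-Selmer groups often inject into local cohomology.

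\subsection{Outline of the proof}
Let $J=\Jac(X)$. A lattice in $V\otimes W$ reduces to an extension of two modules, each a sum of copies of $J[2]$. So a nonzero Selmer class gives a nonzero element of $H^1(\Q,J[2])$ in one of two layers. For a suitable lattice, the crystalline condition at $2$ becomes the Kummer condition on the first layer and the zero condition on the second. This is not yet enough, because the $2$-Selmer group of $J$ has two nonzero elements on average.

However, the lattice can be chosen so that at some odd prime $q$ the condition on the first layer is zero. The price is that we lose all control of the second layer at $q$. We recover it from Hilbert reciprocity: for our choice of reduction of $X$ at $q$, a class in the second layer must lie in the $2$-Selmer group of one of three quadratic twists of $J$. Both layers can then be counted with the theorem of Bhargava and Gross.

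The individual devices are classical. The choice of lattice is a variant of Ribet's lemma \cite{ribet}. Selmer groups of residually reducible representations are studied layer by layer by Greenberg and Vatsal \cite{GV}. The imbalance between two layers at a prime of multiplicative reduction is familiar from descent by isogeny \cite{cassels}, and the transversality of the Kummer conditions of ramified twists is used by Mazur and Rubin \cite{MR}.

\subsection{Notation}
Put $n=2g+1$. Let $\cF_g$ be the set of separable polynomials
\[
f=x^n+c_2x^{n-2}+\dots+c_n\in\Z[x]
\]
for which no prime $p$ satisfies $p^{2k}\mid c_k$ for all $k$. We order $\cF_g$ by the height $\max_k|c_k|^{1/k}$, and a lower bound for a proportion means a lower bound for the lower density. The curves $X:y^2=f(x)$ with $f\in\cF_g$ form the family in the theorems above. We write $J$ for the Jacobian of $X$, and put $T=T_2J$ and $V=V_2J$.

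We write $I_\ell$ for an inertia group at $\ell$. The representation $\Q_2(1)$ has Hodge--Tate weight $1$. If $\Lambda$ is a stable lattice in a $2$-adic representation $U$, then $H^1_f(\cdot,\Lambda)$ is the preimage of $H^1_f(\cdot,U)$. Unadorned tensor products of Galois modules are over $\Z_2$. Finally, $\cO$ is the ring of integers of $K$, and $\varpi$ is a uniformiser.

\section{A review of $2$-Selmer groups of hyperelliptic Jacobians}\label{sec:review}
Let $F$ be a field of characteristic zero, let $L=F[x]/(f)$, and let $\theta$ be the image of $x$ in $L$. There is a standard isomorphism
\begin{equation}\label{eqn:H1}
H^1(F,J[2])\simeq\Ker\big(L^\times/L^{\times2}\stackrel{\Nm}{\longrightarrow}F^\times/F^{\times2}\big),
\end{equation}
and $\dim J(F)[2]$ is one less than the number of irreducible factors of $f$ over $F$. For a place $v$, let $\cK_v(J)\subset H^1(\Q_v,J[2])$ be the image of $J(\Q_v)/2J(\Q_v)$. We have
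\begin{equation}\label{eqn:orders}
\#\cK_\ell(J)=\#J(\Q_\ell)[2]\quad(\ell\text{ odd}),\qquad \#\cK_2(J)=2^g\cdot\#J(\Q_2)[2].
\end{equation}
The group $\Sel_2(J)$ consists of the classes in $H^1(\Q,J[2])$ which lie in $\cK_v(J)$ for every $v$. For a prime $\ell$ we put
\[
\Sel_2(J)_\ell=\Ker\big(\Sel_2(J)\to H^1(\Q_\ell,J[2])\big).
\]

For a positive squarefree integer $d$, the quadratic twist $J_d$ is the Jacobian of $y^2=f_d(x)$, where $f_d(x)=d^nf(x/d)$. We identify $J_d[2]$ with $J[2]$. In \eqref{eqn:H1} this amounts to taking $d\theta$ as the root of $f_d$.

\begin{lemma}\label{lemma:easy}
Let $\ell$ be an odd prime.
\begin{enumerate}
\item If $f$ has exactly one real root, then $H^1(\R,J[2])=0$.
\item If $f$ is irreducible over $\Q_\ell$, then $H^1(\Q_\ell,J[2])=0$.
\item If $\ell^2\nmid\disc(f)$, then $H^1(I_\ell,T)$ is torsion-free, and
\[
\cK_\ell(J_d)=H^1_{\ur}(\Q_\ell,J[2])\quad\text{for all $d$ prime to $\ell$.}
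\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eqn:H1}. By local duality and the Euler characteristic formula, $\#H^1(\Q_\ell,J[2])=(\#J(\Q_\ell)[2])^2$, which gives (2).

In (3), the Weierstrass model of $X$ over $\Z_\ell$ is regular and its special fibre is geometrically integral. So the N\'eron model of $J$ has trivial geometric component group. The torsion subgroup of $H^1(I_\ell,T)$ is the $2$-primary part of this group \cite[Expos\'e IX, \S 11]{SGA7}, and therefore vanishes. The Kummer class in $H^1(\Q_\ell,T)$ of a point of $J(\Q_\ell)$ is torsion, hence unramified. Thus $\cK_\ell(J)\subset H^1_{\ur}(\Q_\ell,J[2])$, and the two groups have the same order by \eqref{eqn:orders}. The same argument applies to $f_d$.
\end{proof}

To a class $\alpha$ in \eqref{eqn:H1} we attach the quadratic form
\[
Q_\alpha(z)=\Tr_{L|F}\big(\alpha z^2/f'(\theta)\big)
\]
on $L$. It has rank $n$, and its discriminant is that of $Q_1$, because $\Nm(\alpha)$ is a square. The form $Q_1$ is split, that is, it has an isotropic subspace of dimension $g$. Hence $Q_\alpha$ is split if and only if $Q_\alpha\simeq Q_1$.

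\begin{lemma}[{\cite[\S 5]{BG}}]\label{lemma:split}
If $\alpha\in\cK_v(J_d)$ for some $d$, then $Q_\alpha$ is split over $\Q_v$.
\end{lemma}
\begin{proof}
For $d=1$ this is the statement, proved in loc.\ cit., that the image of $J(F)/2J(F)$ lies in the kernel of $H^1(F,J[2])\to H^1(F,\mathrm{SO}(Q_1))$. Since $f_d'(d\theta)=d^{2g}f'(\theta)$, replacing $f$ by $f_d$ does not change the isomorphism class of $Q_\alpha$.
\end{proof}

Bhargava and Gross prove that, in any family defined by finitely many congruence conditions and by the number of real roots, $\Sel_2(J)$ has two nonzero elements on average. They also prove that the localisations of these elements are equidistributed in $\cK_\ell(J)$ when $f$ is confined to a small $\ell$-adic neighbourhood. We use only the following upper bound.

\begin{theorem}[{\cite[Theorems 11.1 and 12.4]{BG}}]\label{thm:BG}
Let $\mathcal B\subset\cF_g$ be a nonempty subset defined by finitely many congruence conditions and by prescribing the number of real roots. Let $\ell$ be a prime. Suppose that on $\mathcal B$ the $\ell$-adic valuation of $\disc(f)$ is bounded and $\#\cK_\ell(J)$ has a constant value $m$. Then the limit superior of the average of $\#\Sel_2(J)_\ell-1$ over $\mathcal B$ is at most $2/m$.
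\end{theorem}

We also need a squarefree sieve.
\begin{lemma}\label{lemma:tail}
The upper density of the set of $f\in\cF_g$ such that $\ell^2\mid\disc(f)$ for some prime $\ell>Y$ tends to $0$ as $Y\to\infty$.
\end{lemma}
\begin{proof}
For the family of all monic integer polynomials $x^n+c_1x^{n-1}+\dots+c_n$, ordered by $\max_k|c_k|^{1/k}$, this is a theorem of Bhargava, Shankar and Wang \cite[\S 4]{BSW}. That family has $\asymp B^{n(n+1)/2}$ members of height at most $B$, and $\cF_g$ has $\asymp B^{n(n+1)/2-1}$. As $f$ runs over the members of $\cF_g$ of height at most $B$ and $t$ runs over the integers with $|t|\leq B$, the polynomials $f(x+t)$ are distinct and have height $O_n(B)$. Translation preserves the discriminant, so the statement for $\cF_g$ follows.
\end{proof}

\section{Lattices in ordinary Eisenstein representations}\label{sec:lattices}
From now on $W$ is a fixed ordinary Eisenstein representation. For an $\cO$-lattice $\Lambda\subset W$ we put $\Lambda^+=\Lambda\cap W^+$.

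\begin{proposition}\label{prop:lattice}
There are $G_{\Q}$-stable $\cO$-lattices $M\supsetneq M'\supsetneq\varpi M$ in $W$, and an odd prime $q$, with the following properties.
\begin{enumerate}
\item $G_{\Q}$ acts trivially on $M/M'$ and on $M'/\varpi M$.
\item $(M')^+\subset\varpi M$.
\item $H^1(I_q,M)$ is torsion-free, and $M^{I_q}\subset M'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M_0$ be a stable lattice, and put $M_i=M_0+\varpi^{-i}M_0^+$ for $i\geq0$. If all the $M_i$ were stable, then so would be $\bigcap_i\varpi^iM_i=M_0^+$, contradicting the irreducibility of $W$. Choose $i$ such that $M=M_i$ is stable and $M_{i+1}=M+\varpi^{-1}M^+$ is not. Then the line $\overline M{}^+=M^+/\varpi M^+$ in $\overline M=M/\varpi M$ is not $G_{\Q}$-stable.

Since $\overline M$ has trivial semisimplification, it contains a stable line $\overline M{}'$. Let $M'$ be its preimage in $M$. Then (1) holds. The lines $\overline M{}'$ and $\overline M{}^+$ are distinct, which gives (2).

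The action of $G_{\Q}$ on $\overline M$ is nontrivial, as $\overline M{}^+$ is not stable. The action of $G_{\Q_2}$ is trivial, as it is unipotent and preserves two distinct lines. Since $\Q$ has no nontrivial extension which is unramified at all primes, $\overline M$ is ramified at some odd prime $q$.

The group $I_q$ acts unipotently on $M$, hence through its quotient $\Z_2$. Let $\tau$ be a generator of this quotient. Then $\tau-1$ is a nilpotent endomorphism of a free $\cO$-module of rank two, and it is nonzero modulo $\varpi$. Its image is therefore equal to its kernel, and is a direct summand of $M$. The kernel of $I_q\to\Z_2$ has order prime to $2$, so $H^1(I_q,M)\simeq M/(\tau-1)M$, which is torsion-free. Finally $M^{I_q}=(\tau-1)M$ lies in $M'$ by (1).
\end{proof}

We fix $M$, $M'$ and $q$, and can now describe the set $\cA$. Choose an odd prime $r$ which is not a square modulo $q$. Let $S$ consist of $r$ and the odd primes other than $q$ at which $W$ is ramified. Choose a monic irreducible polynomial $h\in\F_q[x]$ of degree $n-2$ whose roots have trace zero. This is possible because $\F_{q^{n-2}}$ has $q^{n-3}$ elements of trace zero, while its proper subfields contain fewer than $2q^{(n-2)/3}$ elements in all.

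\begin{definition}\label{defn:A}
Let $\cA$ be the set of $f\in\cF_g$ such that
\begin{enumerate}[(a)]
\item $f$ has exactly one real root;
\item $f\equiv x^n+2^{4g}\pmod{2^{4g+2}}$;
\item $f\equiv x^n+\ell\pmod{\ell^2}$ for each $\ell\in S$;
\item $f\equiv(x^2-1)h\pmod q$;
\item $\ell^2\nmid\disc(f)$ for each prime $\ell\notin S\cup\{2,q\}$.
\end{enumerate}
\end{definition}

By Lemma \ref{lemma:easy} and Eisenstein's criterion, conditions (a) and (c) give
\begin{equation}\label{eqn:silent}
H^1(\Q_v,J[2])=0\qquad\text{for }v\in S\cup\{\infty\}.
\end{equation}

\section{Selmer conditions at $2$ and $q$}\label{sec:local}
Throughout this section $f\in\cA$. If $\Lambda$ is a stable lattice in $W(j)$ and $\lambda:\Lambda\to\F_2$ is a Galois-invariant group homomorphism, we write
\[
\lambda_*:H^1(\cdot,T\otimes\Lambda)\to H^1(\cdot,J[2])
\]
for the induced map.

\subsection{The crystalline condition}
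\begin{lemma}\label{lemma:reduction}
The Jacobian $J$ has good reduction at $2$, its reduction has $2$-rank zero, and $J(\Q_2)[2]=0$.
\end{lemma}
\begin{proof}
By (b) we have $f(4x)=2^{4g}(1+4P(x))$, where $P\in\Z[x]$ is monic of degree $n$. Hence $X$ has the model $w^2+w=P(x)$, which has good reduction at $2$. The special fibre is an Artin--Schreier cover of the line with a single branch point, so it has $2$-rank zero by the Deuring--Shafarevich formula. The $2$-adic Newton polygon of $f$ is the segment from $(0,4g)$ to $(n,0)$. As $4g$ and $n$ are coprime, $f$ is irreducible over $\Q_2$.
\end{proof}

Let $\Lambda$ be a stable lattice in a $G_{\Q_2}$-subquotient of some $W(j)$. Then $T\otimes\Lambda/2\Lambda$ is an iterated extension of copies of $J[2]$, so it has no nonzero $G_{\Q_2}$-invariants. It follows that
\begin{equation}\label{eqn:torsionfree}
H^0(\Q_2,T\otimes\Lambda)=0\quad\text{and}\quad H^1(\Q_2,T\otimes\Lambda)\text{ is torsion-free.}
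\end{equation}

\begin{proposition}\label{prop:at2}
\begin{enumerate}
\item If $j<0$, then $H^1_f(\Q_2,V\otimes W(j))=0$.
\item Let $\Lambda\subset W$ be a stable lattice, and let $\lambda:\Lambda\to\F_2$ be Galois-invariant. Then $\lambda_*$ maps $H^1_f(\Q_2,T\otimes\Lambda)$ into $\cK_2(J)$. If $\lambda(\Lambda^+)=0$, it maps it to zero.
\end{enumerate}
\end{proposition}
\begin{proof}
The representation $W$ is ordinary at $2$, hence de Rham. For a de Rham representation $U$ of $G_{\Q_2}$ we have
\[
\dim H^1_f(\Q_2,U)=\dim H^0(\Q_2,U)+\dim D_{\dR}(U)/F^0
\]
by \cite[Corollary 3.8.4]{BK}, and the last term is the number of positive Hodge--Tate weights. For the representations below, the $H^0$ term vanishes by \eqref{eqn:torsionfree}. The weights of $V$ are $0$ and $1$, and those of $W$ are $0$ and $-k$. This proves (1). It also shows that
\[
H^1_f(\Q_2,V\otimes(W/W^+))=0,
\]
and that $H^1_f(\Q_2,V\otimes W^+)$ and $H^1_f(\Q_2,V\otimes W)$ have the same dimension. The map $H^1(\Q_2,V\otimes W^+)\to H^1(\Q_2,V\otimes W)$ is injective by \eqref{eqn:torsionfree}, so it identifies these two spaces.

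Now let $c\in H^1_f(\Q_2,T\otimes\Lambda)$. Its image in $H^1(\Q_2,T\otimes(\Lambda/\Lambda^+))$ is torsion, hence zero by \eqref{eqn:torsionfree}. So $c$ comes from a class $c^+\in H^1(\Q_2,T\otimes\Lambda^+)$, and $c^+$ lies in $H^1_f$ by the previous paragraph. In particular $\lambda_*c=0$ if $\lambda(\Lambda^+)=0$.

Let $\mathcal J/\Z_2$ be the abelian scheme extending $J$. Since $\Lambda^+$ is unramified, we can form the $2$-divisible group $\mathcal G=\mathcal J[2^\infty]\otimes\Lambda^+$ over $\Z_2$. Its Tate module is $T\otimes\Lambda^+$, and it is connected by Lemma \ref{lemma:reduction}, so we may view it as a formal group. The Kummer map
\[
\mathcal G(\Z_2)\to H^1(\Q_2,T\otimes\Lambda^+)
\]
is injective, and its cokernel is a Tate module, hence torsion-free. Its image lies in $H^1_f$ \cite[Example 3.10.1]{BK} and has rank $\dim\mathcal G=g[K:\Q_2]$, which is the rank of $H^1_f$. Hence the image is equal to $H^1_f$.

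Thus $c^+$ is the Kummer class of a point, and its reduction modulo $2$ comes from the flat cohomology group $H^1_{\fl}(\Z_2,\mathcal G[2])$. The map $\lambda$ induces a morphism of finite flat group schemes $\mathcal G[2]\to\mathcal J[2]$. So $\lambda_*c$ comes from $H^1_{\fl}(\Z_2,\mathcal J[2])$. This group is $J(\Q_2)/2J(\Q_2)$, because $H^1(\Z_2,\mathcal J)=0$ by Lang's theorem.
\end{proof}

\subsection{Three quadratic twists}
At $q$, Lemma \ref{lemma:split} has a converse.

\begin{proposition}\label{prop:atq}
Let $\alpha\in H^1(\Q_q,J[2])$, and suppose that $Q_\alpha$ is split over $\Q_q$. Then
\[
\alpha\in\cK_q(J)\cup\cK_q(J_q)\cup\cK_q(J_{qr}).
\]
\end{proposition}
\begin{proof}
Let $\mathcal N$ be the set of $\alpha$ for which $Q_\alpha$ is split. By Lemma \ref{lemma:split} it contains the three subgroups in the statement. We show that $\mathcal N$ and the union of these subgroups both have ten elements.

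By (d), the algebra $\Q_q[x]/(f)$ is a product $L_1\times L_2\times L_3$ of unramified extensions of $\Q_q$ of odd degree. So $\Q_q^\times/\Q_q^{\times2}\to L_i^\times/L_i^{\times2}$ is an isomorphism, and its inverse is the norm. By \eqref{eqn:H1} we may write $\alpha=(a_1,a_2,a_3)$, with $a_i\in\Q_q^\times/\Q_q^{\times2}$ and $a_1a_2a_3=1$. As $f'(\theta)$ is a unit, the restriction of $Q_1$ to the ring of integers of $L_i$ is unimodular of odd rank. It is therefore the sum of a hyperbolic form and a form $\langle u_i\rangle$ with $u_i\in\Z_q^\times$. Hence $Q_\alpha$ is split if and only if
\[
\langle a_1u_1,\,a_2u_2,\,a_3u_3\rangle
\]
is isotropic. This holds for the four classes in which every $a_i$ has even valuation. In any other class exactly two of the $a_i$ have odd valuation, say $a_2$ and $a_3$. The form is then isotropic if and only if $-a_2a_3u_2u_3$ is a square. There are two choices of $a_2$, and each determines $a_3$ and $a_1$. So $\#\mathcal N=4+3\cdot2=10$.

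By \eqref{eqn:orders}, each of the three subgroups has order $4$. It remains to show that any two of them intersect trivially. For $t\in J(\Q_q)[2]$, let $\delta_d(t)\in\cK_q(J_d)$ be the Kummer class of $t$ as a point of $J_d$. Let $\chi_d:G_{\Q_q}\to\F_2$ be the character of $\Q_q(\sqrt d)$, and choose $s\in J[4]$ with $2s=t$. Then $\delta_d(t)$ is represented by the cocycle
\[
\sigma\mapsto(-1)^{\chi_d(\sigma)}\sigma s-s=(\sigma s-s)+\chi_d(\sigma)t .
\]
Suppose that $d$ is $q$ or $qr$. As $J$ has good reduction at $q$, the restriction of $\delta_d(t)$ to $I_q$ is the homomorphism $\chi_q\cdot t$, which determines $t$. So the four classes $\delta_d(t)$ make up $\cK_q(J_d)$, and the nonzero ones are ramified. In particular $\cK_q(J_d)$ meets $\cK_q(J)=H^1_{\ur}(\Q_q,J[2])$ trivially.

Finally, suppose that $\delta_q(t)=\delta_{qr}(t')$. Restricting to $I_q$ gives $t=t'$, and then $\chi_r\cdot t$ is a coboundary. Since $\chi_r$ is the nontrivial unramified character, this says that $t\in(\phi-1)J[2]$, where $\phi$ is the Frobenius. But $\phi$ fixes $t$ and has odd order on $J[2]$, so $t=0$.
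\end{proof}

\section{A vanishing criterion}\label{sec:criterion}
The results of sections \ref{sec:lattices} and \ref{sec:local} reduce the problem to four classical Selmer groups.

\begin{proposition}\label{prop:criterion}
Let $f\in\cA$, and suppose that
\begin{enumerate}[\upshape(A)]
\item $\Sel_2(J)_q=0$;
\item $\Sel_2(J_d)_2=0$ for $d\in\{1,q,qr\}$.
\end{enumerate}
Then conclusions (1) and (2) of Theorem \ref{thm:general} hold for $X$.
\end{proposition}
\begin{proof}
Fix $j\in\Z$. If $j=0$, let $\mathcal S=H^1_f(\Q,T\otimes M)$. If $j\neq0$, let $\mathcal S$ be the kernel of localisation at $2$ on $H^1_f(\Q,T\otimes M(j))$. By Proposition \ref{prop:at2}(1), it is enough to show that $\mathcal S=0$. The $\cO$-module $\mathcal S$ is finitely generated, and it is saturated in $H^1(\Q,T\otimes M(j))$ by \eqref{eqn:torsionfree}. So by Nakayama's lemma it suffices to show that each $c\in\mathcal S$ comes from $H^1(\Q,T\otimes\varpi M(j))$. Note that properties (1) and (3) of Proposition \ref{prop:lattice} are unchanged by Tate twists.

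We first dispose of the places other than $2$ and $q$. Let $\Lambda\subset W(j)$ be a stable lattice, let $\lambda:\Lambda\to\F_2$ be invariant, and let $b\in H^1_f(\Q,T\otimes\Lambda)$. We claim that
\begin{equation}\label{eqn:elsewhere}
\lambda_*b\text{ lies in }\cK_v(J_d)\text{ for all }v\neq2,q\text{ and }d\in\{1,q,qr\}.
\end{equation}
For $v\in S\cup\{\infty\}$ this follows from \eqref{eqn:silent}. Any other $v$ is a prime $\ell\nmid d$ at which $W$ is unramified. By condition (e) and Lemma \ref{lemma:easy}(3), the group
\[
H^1(I_\ell,T\otimes\Lambda)=H^1(I_\ell,T)\otimes\Lambda
\]
is torsion-free. The restriction of $b$ to $I_\ell$ is torsion, so it is zero. Hence $\lambda_*b$ is unramified at $\ell$, and the claim follows from Lemma \ref{lemma:easy}(3).

\smallskip\noindent\emph{The first layer.}
Let $\lambda:M(j)\to\F_2$ be a homomorphism which vanishes on $M'(j)$. It is Galois-invariant by Proposition \ref{prop:lattice}(1). At $2$, the class $\lambda_*c$ lies in $\cK_2(J)$: this is Proposition \ref{prop:at2}(2) if $j=0$, and is trivial otherwise. At $q$ the module $T$ is unramified, so $H^1(I_q,T\otimes M(j))$ is torsion-free by Proposition \ref{prop:lattice}(3). Thus $c$ is unramified at $q$, and its localisation is represented by a cocycle with values in $T\otimes M(j)^{I_q}\subset T\otimes M'(j)$. So $\lambda_*c$ vanishes at $q$. Together with \eqref{eqn:elsewhere}, this shows that $\lambda_*c\in\Sel_2(J)_q$, which is zero by (A).

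As this holds for every $\lambda$, the image of $c$ in
\[
H^1(\Q,T\otimes(M/M')(j))=H^1(\Q,J[2])\otimes_{\F_2}M/M'
\]
is zero. So $c$ comes from a class $c'\in H^1_f(\Q,T\otimes M'(j))$. If $j\neq0$, then the localisation of $c'$ at $2$ is torsion, hence zero by \eqref{eqn:torsionfree}.

\smallskip\noindent\emph{The second layer.}
Let $\lambda:M'(j)\to\F_2$ be a homomorphism which vanishes on $\varpi M(j)$. It is again invariant. Put $\alpha=\lambda_*c'$. Then $\alpha$ vanishes at $2$; for $j=0$ this follows from Propositions \ref{prop:lattice}(2) and \ref{prop:at2}(2). By \eqref{eqn:elsewhere} and Lemma \ref{lemma:split}, the forms $Q_\alpha$ and $Q_1$ are isomorphic over $\Q_v$ for all $v\neq q$. By Hilbert reciprocity their Hasse invariants also agree at $q$. They have the same rank and discriminant, so $Q_\alpha$ is split over $\Q_q$.

By Proposition \ref{prop:atq}, there is $d\in\{1,q,qr\}$ such that $\alpha$ lies in $\cK_q(J_d)$. Using \eqref{eqn:elsewhere} again, we find that $\alpha\in\Sel_2(J_d)_2$, which is zero by (B). As this holds for every $\lambda$, the class $c'$ comes from $H^1(\Q,T\otimes\varpi M(j))$, as required.
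\end{proof}

\section{Statistics}\label{sec:stats}
\subsection{Proof of Theorem \ref{thm:general}}
Let $\cA_Y\supset\cA$ be the set of $f\in\cF_g$ which satisfy conditions (a)--(d) of Definition \ref{defn:A}, and satisfy (e) for the primes $\ell\leq Y$. It has a density $\mu_Y$, which is a product of local densities. Each of these is positive. For (a), consider a neighbourhood of $x^n+\frac12$. For (e), use an irreducible polynomial of degree $n$ and trace zero over $\F_\ell$, which exists by the count used for $h$. The discriminant is a squarefree polynomial in $c_2,\dots,c_n$, so the local density in (e) is $1-O_n(\ell^{-2})$. Hence $\mu_Y$ decreases to a limit $\mu>0$. By Lemma \ref{lemma:tail}, $\cA$ has density $\mu$.

We now apply Theorem \ref{thm:BG} four times. On $\cA_Y$ the discriminant is prime to $q$, and $\#\cK_q(J)=4$. So the proportion of $\cA_Y$ for which (A) fails is at most $2/4$.

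Let $d\in\{1,q,qr\}$. The map $f\mapsto f_d$ multiplies $c_k$ by $d^k$, and so multiplies heights by $d$. It sends $\cA_Y$ into $\cF_g$, because at a prime dividing $d$ the constant term of $f_d$ has valuation at most $n+1<2n$. Its image is again defined by finitely many congruence conditions and by the number of real roots. The $2$-adic closure of the image is compact, and consists of polynomials which are irreducible over $\Q_2$ by the proof of Lemma \ref{lemma:reduction}. So the $2$-adic valuation of the discriminant is bounded there, and $\#\cK_2(J_d)=2^g$ by \eqref{eqn:orders}. Hence $\Sel_2(J_d)_2\neq0$ for a proportion at most $2/2^g$ of $\cA_Y$.

The set of $f\in\cA$ for which (A) or (B) fails therefore has upper density at most $(\frac12+\frac6{2^g})\mu_Y$ in $\cF_g$. Letting $Y\to\infty$ and applying Proposition \ref{prop:criterion} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}
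Put $W=H^1_{\et}(E_{\overline\Q},\Q_2)=(V_2E)(-1)$. We check that $W$ is ordinary Eisenstein. It is irreducible, as is the rational Tate module of any elliptic curve over $\Q$. Conditions (1) and (2) of Definition \ref{defn:eis} hold because $E$ has a rational point of order $2$ and is semistable. If $E$ had good supersingular reduction at $2$, then $E[2]$ would be an irreducible $G_{\Q_2}$-module. So the reduction is good ordinary or multiplicative, and (3) holds with $k=1$.

Since $\frac12-\frac6{2^g}\geq\frac18$, the conclusions of Theorem \ref{thm:general} hold for a positive proportion of $\cF_g$. Take $X$ in this set. By the K\"unneth formula,
\[
H^2_{\et}(Z_{\overline\Q},\Q_2(i))\simeq\Q_2(i-1)^{\oplus2}\oplus V\otimes W(i-1).
\]
We have $H^1_f(\Q,\Q_2(m))=0$ for all $m\leq1$. For $m=0$ and $m=1$ this is the finiteness of the class group and of the unit group of $\Z$. For $m<0$, a Selmer class is trivial at $2$, so it restricts to an everywhere unramified homomorphism on the Galois group of $\Q(\mu_{2^\infty})$. This restriction is zero because the fields $\Q(\mu_{2^s})$ have odd class number, and the restriction map is injective. Part (1) follows, as does the injectivity in part (2).

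It remains to compute the dimension of $H^1_f(\Q,U)$ for $U=V\otimes V_2E$. We have $U^*(1)\simeq V\otimes W$, and neither $U$ nor $U^*(1)$ has nonzero invariants, by \eqref{eqn:torsionfree}. So global duality \cite[II.2.2.2]{FPR} gives
\[
\dim H^1_f(\Q,U)-\dim H^1_f(\Q,V\otimes W)=\dim D_{\dR}(U)/F^0-\dim H^0(\R,U).
\]
The Hodge--Tate weights $0,1,2$ occur in $U$ with multiplicities $g,2g,g$, and complex conjugation has trace zero on $U$. The right-hand side is therefore $3g-2g=g$. \qed

\subsection{Zero-cycles}
The Bloch--Beilinson conjectures predict that the Albanese kernel of $X\times E$ is torsion. For our curves we can verify a cohomological consequence of this.

\begin{corollary}
Let $X\in\cA$ satisfy (A) and (B), with $W=(V_2E)(-1)$. Let $F$ be a number field, and let $a\in J(F)$ and $b\in E(F)$ have Kummer classes $\kappa(a)$ and $\kappa(b)$. Then
\[
\cores_{F|\Q}(\kappa(a)\cup\kappa(b))=0\quad\text{in }H^2(\Q,V\otimes V_2E).
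\]
\end{corollary}
\begin{proof}
Let $R$ be a finite set of primes containing $2$, the primes of bad reduction and the primes ramified in $F$. The class is defined in $H^2(G_{\Q,R},U)$, with $U$ as above. It vanishes at every odd prime, because the Kummer classes do. It vanishes at $2$, because $H^2(\Q_2,U)$ is dual to $H^0(\Q_2,V\otimes W)=0$. By Poitou--Tate duality, the space of classes which vanish at all primes of $R$ is dual to a subspace of $H^1_f(\Q,V\otimes W)=0$.
\end{proof}

\subsection{Future developments}\label{subsec:future}
The bound $\frac12-\frac6{2^g}$ is negative for $g\leq3$, and the argument says nothing in those genera. For large $g$ one would like to replace $\frac12$ by a constant close to $1$, by allowing $f$ more factors modulo $q$. Proposition \ref{prop:atq} then fails, so the classes in the second layer would have to be counted directly, and not as Selmer elements of twists.

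The more serious limitation is that every composition factor of the reduction of $V\otimes W$ is $J[2]$. This is not so for $\wedge^2V$, the representation which occurs in the Chabauty--Coleman--Kim method. By \cite{dogra1,dogra2}, descent for $\wedge^2V$ involves the $2$-torsion in the class group of the field of degree $\binom n2$ over which an unordered pair of roots of $f$ is defined. We know of no analogue of Theorem \ref{thm:BG} for these groups.

\begin{thebibliography}{AHTW26}

\bibitem[AHTW26]{AHTW}
L.~A'Campo, B.~Hevesi, J.~A. Thorne, and D.~Whitmore.
\newblock Adjoint {B}loch--{K}ato {S}elmer groups of regular algebraic automorphic {G}alois representations.
\newblock arXiv:2607.11769, 2026.

\bibitem[Ber26]{berry}
L.~Berry.
\newblock A cubic {C}habauty criterion for hyperelliptic curves.
\newblock arXiv:2610.03255, 2026.

\bibitem[BG13]{BG}
M.~Bhargava and B.~H. Gross.
\newblock The average size of the 2-{S}elmer group of {J}acobians of hyperelliptic curves having a rational {W}eierstrass point.
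\newblock In {\em Automorphic representations and $L$-functions}, pages 23--91. Tata Inst. Fund. Res., Mumbai, 2013.

\bibitem[BK90]{BK}
S.~Bloch and K.~Kato.
\newblock $L$-functions and {T}amagawa numbers of motives.
\newblock In {\em The {G}rothendieck {F}estschrift, Vol.~I}, pages 333--400. Birkh\"auser, Boston, 1990.

\bibitem[BSW22]{BSW}
M.~Bhargava, A.~Shankar, and X.~Wang.
\newblock Squarefree values of polynomial discriminants {I}.
\newblock {\em Invent. Math.}, 228:1037--1073, 2022.

\bibitem[Cas65]{cassels}
J.~W.~S. Cassels.
\newblock Arithmetic on curves of genus 1. {VIII}. {O}n conjectures of {B}irch and {S}winnerton-{D}yer.
\newblock {\em J. Reine Angew. Math.}, 217:180--199, 1965.

\bibitem[Dog23]{dogra1}
N.~Dogra.
\newblock $2$-descent for {B}loch--{K}ato {S}elmer groups and rational points on hyperelliptic curves {I}.
\newblock Preprint, 2023.

\bibitem[Dog24]{dogra2}
N.~Dogra.
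\newblock $2$-descent for {B}loch--{K}ato {S}elmer groups and rational points on hyperelliptic curves {II}.
\newblock Preprint, 2024.

\bibitem[Fla92]{flach}
M.~Flach.
\newblock A finiteness theorem for the symmetric square of an elliptic curve.
\newblock {\em Invent. Math.}, 109:307--327, 1992.

\bibitem[FPR94]{FPR}
J.-M. Fontaine and B.~Perrin-Riou.
\newblock Autour des conjectures de {B}loch et {K}ato: cohomologie galoisienne et valeurs de fonctions $L$.
\newblock In {\em Motives}, Proc. Sympos. Pure Math. 55, Part 1, pages 599--706. Amer. Math. Soc., 1994.

\bibitem[GV00]{GV}
R.~Greenberg and V.~Vatsal.
\newblock On the {I}wasawa invariants of elliptic curves.
\newblock {\em Invent. Math.}, 142:17--63, 2000.

\bibitem[MR10]{MR}
B.~Mazur and K.~Rubin.
\newblock Ranks of twists of elliptic curves and {H}ilbert's tenth problem.
\newblock {\em Invent. Math.}, 181:541--575, 2010.

\bibitem[PS14]{PS}
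B.~Poonen and M.~Stoll.
\newblock Most odd degree hyperelliptic curves have only one rational point.
\newblock {\em Ann. of Math. (2)}, 180:1137--1166, 2014.

\bibitem[Rib76]{ribet}
K.~A. Ribet.
\newblock A modular construction of unramified $p$-extensions of $\mathbb{Q}(\mu_p)$.
\newblock {\em Invent. Math.}, 34:151--162, 1976.

\bibitem[SGA7]{SGA7}
A.~Grothendieck.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique {I}}.
\newblock Lecture Notes in Mathematics 288. Springer, 1972.

\bibitem[Smi22]{smith}
A.~Smith.
\newblock The distribution of $\ell^\infty$-{S}elmer groups in degree $\ell$ twist families {I}.
\newblock arXiv:2207.05674, 2022.

\bibitem[Zeh26]{zehavi}
S.~Zehavi.
\newblock The {C}habauty--{K}im dimension inequality via noncommutative {I}wasawa theory.
\newblock arXiv:2611.18218, 2026.

\end{thebibliography}

\end{document}
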